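\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Nonvanishing without Kloosterman sums]{Nonvanishing of Dirichlet $L$-functions without Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, using no algebraic geometry, that $L(1/2,\chi)\neq 0$ for more than $3/8$ of the primitive characters $\chi$ modulo a large prime.
\end{abstract}

\maketitle

%==================================
\section{Introduction}
%==================================

No Dirichlet $L$-function is believed to vanish at the central point. Unconditionally, one can show that a positive proportion of the central values in a family are nonzero, by comparing their first and second moments after a mollifier has evened out their sizes. For the primitive characters modulo a large prime $p$, the proportion $\frac13$ needs only classical tools, while the known proofs of the proportion $\frac38$ depend on Deligne's form of the Riemann hypothesis over finite fields. The purpose of this paper is to obtain $\frac38$ by a short and elementary addition to the classical argument.

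The first positive proportion is due to Balasubramanian and Murty \cite{balmur}. Iwaniec and Sarnak \cite{iwasar} then considered the mollified values
\begin{align}\label{Zdef}
Z(\chi)=L(\thalf,\chi)\mathcal{M}(\chi),\qquad \mathcal{M}(\chi)=\sum_{m\le M}\frac{y_m\chi(m)}{m^\half},\qquad M=p^\theta.
\end{align}
They showed that for $\theta<\half$ and suitable real $y_m$,
\begin{align}\label{ISmoments}
\av{Z}\sim 1,\qquad \av{|Z|^2}\sim 1+\frac1\theta,
\end{align}
where the brackets denote the mean over the primitive characters of one parity. By the Cauchy--Schwarz inequality, the proportion of nonvanishing is at least $|\av{Z}|^2/\av{|Z|^2}$, and this can be made arbitrarily close to $\frac13$. Bui \cite{bui} later reached $0.3411$ with a more elaborate mollifier.

Michel and VanderKam \cite{micvan}, following an idea of Soundararajan \cite{sound}, used the mollifier $\mathcal{M}(\chi)+\overline{\omega}_\chi\mathcal{M}(\overline\chi)$, where $\omega_\chi$ is the root number. By the functional equation, this amounts to replacing $Z$ by its real part. The second moment then contains the cross term $\av{Z^2}$, which leads to Kloosterman sums. Weil's bound handles it for $\theta<\frac14$, and the result is again $\frac13$. Khan and Ngo \cite{khango} extended the range to $\theta<\frac3{10}$ and so proved the proportion $\frac38-\epsilon$. Their main tool is the estimate of Fouvry, Ganguly, Kowalski and Michel \cite[Proposition 3.2]{fgkm} for sums of products of Kloosterman sums, which rests on the work of Deligne and Katz. With the same tool and two mollifier pieces of unequal lengths, Khan, Mili\'cevi\'c and Ngo \cite{kmn} obtained $\frac5{13}-\epsilon$. Along similar lines, Qin and Wu \cite{qinwu} obtained $\frac7{19}-\epsilon$ for general moduli, and Durkan and Pearce-Crump \cite{durpea}, who also rely on \cite{fgkm}, recently raised this to $\frac38-\epsilon$.

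Our observation is that the cross term need not be evaluated at all. We keep $\theta$ close to $\half$ and write
\begin{align}\label{pythagoras}
\av{(\re Z)^2}=\av{|Z|^2}-\av{(\im Z)^2}.
\end{align}
The first term on the right is close to $3$ by \eqref{ISmoments}. To bring the left side below $\frac83$, we only need a \emph{lower bound} greater than $\frac13$ for the second term. Such a bound follows from the correlation of $Z$ with a Dirichlet polynomial supported on primes, and this is a \emph{first} moment of $L(\half,\chi)$. Since only one $L$-function is present, plain exponentials take the place of Kloosterman sums, and the divisor bound gives all the cancellation that we need. This leads to the theorem of Khan and Ngo, with a slightly better constant.

\begin{theorem}\label{main}
As $p\to\infty$ through the primes, the proportion of primitive characters $\chi$ modulo $p$ with $L(\half,\chi)\ne0$ is at least
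\begin{align*}
\frac{4}{11-2\log\frac54}-o(1)=0.3790\ldots-o(1).
\end{align*}
The same holds for the even and the odd characters separately. In particular, the proportion exceeds $\frac38$ for every sufficiently large prime $p$.
\end{theorem}

The constant is smaller than the record $\frac5{13}$ of \cite{kmn}; the interest of the theorem is in its proof. We take for granted only the approximate functional equation and standard elementary facts, such as Mertens' estimates. Neither Weil's bound nor the prime number theorem is used. Section \ref{sec:IS} is classical, and includes a proof of the second moment in \eqref{ISmoments} so that the paper is self-contained. The new argument is in Section \ref{sec:proof}.

Several ingredients of that argument are borrowed. The count in Lemma \ref{fourth} is due to Heath-Brown \cite{heath}. The way H\"older's inequality is applied in Lemma \ref{twisted} follows Khan and Ngo \cite[Lemma 3.2]{khango}. Bounding a moment from below by correlating with a Dirichlet polynomial is a familiar device; see for instance Rudnick and Soundararajan \cite{rudsou}. Finally, \v{C}ech and Matom\"aki \cite[Section 2]{cecmat} discuss in general terms how further moment information can show that the Cauchy--Schwarz step is not sharp.

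In what follows, $0<\theta<\half$ is fixed, $\ell$ always denotes a prime, $e(x)=e^{2\pi ix}$, and $\overline{n}$ is the inverse of the integer $n$ modulo $p$. The exponent $\epsilon>0$ may be taken as small as we please and may change from line to line. Implied constants may depend on $\epsilon$ and $\theta$.

%==================================
\section{The work of Iwaniec and Sarnak}\label{sec:IS}
%==================================

Fix a parity $\kappa\in\{0,1\}$ and put
\begin{align*}
\av{f}=\frac{2}{p-1}\sum_{\substack{\chi \bmod p\ \text{primitive}\\ \chi(-1)=(-1)^\kappa}}f(\chi),
\qquad
\omega_\chi=\frac{1}{i^{\kappa}p^{\half}}\sum_{x=1}^{p-1}\chi(x)e\Big(\frac xp\Big).
\end{align*}
For $p\nmid a$, the orthogonality of characters gives
\begin{align}\label{orth}
\av{\chi(a)}=\mathbf{1}_{a\equiv1 \bmod p}+(-1)^\kappa\,\mathbf{1}_{a\equiv-1\bmod p}-\frac{2(1-\kappa)}{p-1},
\end{align}
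and therefore
\begin{align}\label{gauss}
\av{\omega_\chi\chi(a)}=\frac{1}{i^\kappa p^\half}\Big(e\Big(\frac{\overline a}{p}\Big)+(-1)^\kappa e\Big(-\frac{\overline a}{p}\Big)\Big)+O(p^{-\frac32}).
\end{align}

We use the usual approximate functional equations (see \cite[Theorem 5.3]{iwakow}). For any $N,K>0$ with $NK=p$,
\begin{align}
\label{afe1} L(\thalf,\chi)&=\sum_{n\ge1}\frac{\chi(n)}{n^\half}V_1\Big(\frac nN\Big)+\omega_\chi\sum_{k\ge1}\frac{\overline\chi(k)}{k^\half}V_1\Big(\frac kK\Big),\\
\label{afe2} |L(\thalf,\chi)|^2&=2\sum_{n_1,n_2\ge1}\frac{\chi(n_1)\overline\chi(n_2)}{(n_1n_2)^\half}V_2\Big(\frac{n_1n_2}{p}\Big),
\end{align}
where
\begin{align*}
V_j(x)=\frac1{2\pi i}\int_{(1)}\gamma(s)^jx^{-s}\,\frac{ds}{s},\qquad
\gamma(s)=\pi^{-\frac s2}\,\frac{\Gamma(\frac14+\frac{\kappa+s}2)}{\Gamma(\frac14+\frac\kappa2)}.
\end{align*}
Contour shifts show that $V_j(x)=1+O(x^{\frac14})$ and that $V_j(x)\ll_A x^{-A}$ for every $A>0$. Terms in which the argument of $V_j$ exceeds $p^\epsilon$ may thus be dropped or restored at negligible cost.

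All averages that do not involve $\omega_\chi$ will be handled by the following lemma.

\begin{lemma}\label{diagonal}
If $1\le X<p^2$ and $c(a,b)\ll p^\epsilon$, then
\begin{align*}
\Big\langle\sum_{ab\le X}\frac{c(a,b)\chi(a)\overline\chi(b)}{(ab)^\half}\Big\rangle=\sum_{a^2\le X}\frac{c(a,a)}{a}+O\big(X^\half p^{-1+\epsilon}\big).
\end{align*}
\end{lemma}

\begin{proof}
The terms with $p\mid ab$ vanish, and none of them has $a=b$. For the others we apply \eqref{orth} to $a\overline b$. The last term of \eqref{orth} contributes $O(X^\half p^{-1+\epsilon})$, and the pairs $a=b$ give the main term. There remain the pairs with $a\equiv\pm b \bmod p$ and, by symmetry, $a>b$. Here $a=jp\pm b$ with $j\ge1$, and $a>jp/2$. So these pairs contribute
\begin{equation*}
\ll p^\epsilon\sum_{jb\le 2X/p}(jpb)^{-\half}\ll X^\half p^{-1+\epsilon}.\qedhere
\end{equation*}
\end{proof}

For the coefficients in \eqref{Zdef} we take the weights of Selberg's sieve, which is essentially the choice made in \cite{iwasar}. Let
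\begin{align*}
G_m(x)=\sum_{\substack{d\le x\\ (d,m)=1}}\frac{\mu^2(d)}{\varphi(d)},\qquad G=G_1(M),\qquad \xi_d=\frac{\mu(d)}{\varphi(d)G}\,\mathbf{1}_{d\le M},
\end{align*}
and recall the elementary estimate $G_1(x)=\log x+O(1)$ for $x\ge1$. Define
\begin{align}\label{ydef}
y_m=m\sum_{k\ge1}\mu(k)\xi_{mk}=\frac{\mu(m)m}{\varphi(m)}\,\frac{G_m(M/m)}{G}.
\end{align}
Then $y_m$ is supported on squarefree $m\le M$, and $y_1=1$ and $y_m\ll p^\epsilon$. By M\"obius inversion,
\begin{align}\label{inversion}
\sum_{m\equiv0\bmod d}\frac{y_m}{m}=\xi_d.
\end{align}
To find $y_\ell$, note that $G_1(x)=G_\ell(x)+G_\ell(x/\ell)/(\ell-1)$, so that
\begin{align*}
0\le\frac{\ell\, G_\ell(x)}{\ell-1}-G_1(x)=\frac{G_\ell(x)-G_\ell(x/\ell)}{\ell-1}\le\frac{G_1(x)-G_1(x/\ell)}{\ell-1}\ll1.
\end{align*}
Taking $x=M/\ell$, we obtain
\begin{align}\label{yprime}
1+y_\ell=\frac{\log\ell+O(1)}{\log M}\qquad(\ell\le M).
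\end{align}

\begin{lemma}[Iwaniec and Sarnak]\label{second}
We have $\av{|Z|^2}=1+\frac1\theta+o(1)$.
\end{lemma}

\begin{proof}
Insert \eqref{afe2} and apply Lemma \ref{diagonal} with $a=m_1n_1$, $b=m_2n_2$ and $X=M^2p^{1+\epsilon}$. The error is $o(1)$ since $\theta<\half$. On the diagonal we have $a=b=n[m_1,m_2]$ for some $n\ge1$, and $n_1n_2=n^2r$ with $r=[m_1,m_2]/(m_1,m_2)\le M^2$. Shifting the contour to $\re s=-\frac14$ gives
\begin{align*}
2\sum_{n\ge1}\frac1nV_2\Big(\frac{n^2r}{p}\Big)=\frac{1}{\pi i}\int_{(1)}\zeta(1+2s)\gamma(s)^2\Big(\frac pr\Big)^s\frac{ds}{s}=\log\frac pr+C+O\Big(\frac{M^\half}{p^{\frac14}}\Big),
\end{align*}
where $C$ depends only on $\kappa$. Hence
\begin{align}\label{quadform}
\av{|Z|^2}=\sum_{m_1,m_2}\frac{y_{m_1}y_{m_2}}{[m_1,m_2]}\big(\log p+C-\log r\big)+o(1).
\end{align}
From $(m_1,m_2)=\sum_{d\mid m_1,\,d\mid m_2}\varphi(d)$ and \eqref{inversion} we get
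\begin{align*}
\sum_{m_1,m_2}\frac{y_{m_1}y_{m_2}}{[m_1,m_2]}&=\sum_d\varphi(d)\xi_d^2=\frac1G,\\
\sum_{\substack{m_1,m_2\\ \ell\mid m_1,\ \ell\nmid m_2}}\frac{y_{m_1}y_{m_2}}{[m_1,m_2]}&=\sum_{(d,\ell)=1}\varphi(d)\xi_{d\ell}(\xi_d-\xi_{d\ell})=-\frac{\ell\,G_\ell(M/\ell)}{(\ell-1)^2G^2}=\frac{y_\ell}{(\ell-1)G}.
\end{align*}
Since $\log r$ is the sum of $\log\ell$ over the primes dividing exactly one of $m_1,m_2$, the sum in \eqref{quadform} equals
\begin{align*}
\frac{\log p+C}{G}-\frac2G\sum_{\ell\le M}\frac{y_\ell\log\ell}{\ell-1}.
\end{align*}
By \eqref{yprime} and Mertens' estimates, the last sum is $-\half\log M+O(1)$. As $G=\log M+O(1)$, the whole expression tends to $\frac1\theta+1$.
\end{proof}

%==================================
\section{Proof of Theorem \ref{main}}\label{sec:proof}
%==================================

We wish to correlate $Z$ with Dirichlet polynomials somewhat longer than $M$. Through \eqref{gauss}, the second sum in \eqref{afe1} will give rise to
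\begin{align*}
F(h)=\sum_{m\le M}\frac{y_m}{m^\half}\,e\Big(\frac{h\overline m}{p}\Big).
\end{align*}
We begin by bounding $F$ on average, using the argument of Heath-Brown \cite{heath}.

\begin{lemma}\label{fourth}
We have $\displaystyle\sum_{h\bmod p}|F(h)|^4\ll p^{\frac54+\epsilon}$.
\end{lemma}

\begin{proof}
Let $R(\lambda)$ be the number of pairs $m_1,m_2\le M$ with $\overline m_1+\overline m_2\equiv\lambda\bmod p$. By Parseval's identity for $F^2$ and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{h\bmod p}|F(h)|^4=p\sum_{\lambda\bmod p}\Big|\sum_{\overline m_1+\overline m_2\equiv\lambda}\frac{y_{m_1}y_{m_2}}{(m_1m_2)^\half}\Big|^2\le p\,\Big(\sum_{m\le M}\frac{y_m^2}{m}\Big)^2\max_\lambda R(\lambda).
\end{align*}
It is therefore enough to show that $R(\lambda)\ll p^{\frac14+\epsilon}$.

We have $R(0)=0$, because $0<m_1+m_2<p$. For $\lambda\not\equiv0$, Dirichlet's approximation theorem provides integers $u,v$ with
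\begin{align*}
u\equiv\lambda v\bmod p,\qquad 1\le v\le p^{\frac34},\qquad 0<|u|\le p^{\frac14}.
\end{align*}
A pair counted by $R(\lambda)$ satisfies $um_1m_2-v(m_1+m_2)=jp$ for some integer $j$, and $|j|\le3p^{\frac14}$ since $M\le p^\half$. This equation may be written as
\begin{align*}
(um_1-v)(um_2-v)=v^2+ujp.
\end{align*}
The right side is $O(p^{\frac32})$, and it is nonzero because $p\nmid v$. By the divisor bound, each $j$ accounts for $O(p^\epsilon)$ pairs.
\end{proof}

Now put $Y=M^{\frac54}$ and let
\begin{align*}
T(\chi)=\sum_{b\le Y}\frac{t_b\chi(b)}{b^\half},
\end{align*}
where the $t_b$ are any real numbers with $t_b\ll p^\epsilon$.

\begin{lemma}\label{twisted}
We have
\begin{align*}
\av{Z\overline T}=\sum_{b\le Y}\frac{t_b}{b}\sum_{m\mid b}y_m+o(1)\qquad\text{and}\qquad\av{ZT}=t_1+o(1).
\end{align*}
\end{lemma}

\begin{proof}
Insert \eqref{afe1} with $N=p^{\frac78}$ and $K=p^{\frac18}$, truncated to $n\le Np^\epsilon$ and $k\le Kp^\epsilon$. With $\delta=\half-\theta>0$ we have
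\begin{align}\label{lengths}
MNY\le p^{2-\delta},\qquad KY\le p^{\frac34-\delta}.
\end{align}

To the contribution of the $n$-sum we apply Lemma \ref{diagonal} with $X=MNYp^\epsilon$. The error is $o(1)$ by \eqref{lengths}. The diagonal is $mn=b$ in the case of $Z\overline T$, and $mnb=1$ in the case of $ZT$. In both cases $n\le Y\le p^{\frac58}$ there, so that $V_1(n/N)=1+O(p^{-\frac1{16}})$. This gives the two main terms.

It remains to show that the $k$-sum contributes $o(1)$. Write $b^*=b$ in the case of $Z\overline T$, and $b^*=\overline b$ in the case of $ZT$. Apply \eqref{gauss} with $\overline a\equiv kb^*\overline m$ and sum over $m$. The error term in \eqref{gauss} contributes $O(p^{-\frac32+\epsilon}(MKY)^\half)=o(1)$. Since $|F(-h)|=|F(h)|$, the rest is
\begin{align}\label{dual}
\ll p^{-\half+\epsilon}\sum_{h\bmod p}\nu(h)|F(h)|,\qquad\text{where}\quad
\nu(h)=\sum_{\substack{k\le Kp^\epsilon,\ b\le Y\\ kb^*\equiv h\bmod p}}\frac1{(kb)^\half}.
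\end{align}
According to the case, the congruence $k_1b_1^*\equiv k_2b_2^*$ says that $k_1b_1\equiv k_2b_2$ or that $k_1b_2\equiv k_2b_1$. By \eqref{lengths} both sides are less than $p$, so they are equal. Thus, with $\tau$ the divisor function,
\begin{align*}
\sum_{h\bmod p}\nu(h)^2\le\sum_{w<p}\frac{\tau(w)^2}{w}\ll p^\epsilon.
\end{align*}
Moreover, $\nu$ is supported on at most $KYp^\epsilon$ residue classes. By H\"older's inequality with exponents $2,4,4$, followed by Lemma \ref{fourth} and \eqref{lengths}, the bound in \eqref{dual} is
\begin{equation*}
\ll p^{-\half+\epsilon}(KY)^{\frac14}\Big(\sum_{h\bmod p}|F(h)|^4\Big)^{\frac14}\ll p^{-\half+\frac3{16}-\frac\delta4+\frac5{16}+\epsilon}=p^{-\frac\delta4+\epsilon}.\qedhere
\end{equation*}
\end{proof}

Lemma \ref{twisted} says that $Z$ correlates with $\chi(\ell)$ but not with $\overline\chi(\ell)$. A real-valued function would correlate equally with both, so $Z$ must have a sizeable imaginary part.

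\begin{lemma}\label{imaginary}
We have $\av{(\im Z)^2}\ge\frac14+\half\log\frac54+o(1)$.
\end{lemma}

\begin{proof}
Take $t_\ell=1+y_\ell$ for the primes $\ell\le Y$, and $t_b=0$ for all other $b$. Note that $t_\ell=1$ for $M<\ell\le Y$. By \eqref{yprime} and Mertens' estimates,
\begin{align*}
S:=\sum_{\ell\le Y}\frac{t_\ell^2}{\ell}=\sum_{\ell\le M}\frac{(\log\ell+O(1))^2}{\ell\,(\log M)^2}+\sum_{M<\ell\le M^{5/4}}\frac1\ell=\half+\log\frac54+o(1).
\end{align*}
Lemma \ref{twisted}, and Lemma \ref{diagonal} with $X=Y^2$, give
\begin{align*}
\av{Z\overline T}=S+o(1),\quad \av{ZT}=o(1),\quad \av{|T|^2}=S+o(1),\quad \av{T^2}=o(1).
\end{align*}
Since $2\im z\im w=\re(z\overline w-zw)$, both $\av{\im Z\im T}$ and $\av{(\im T)^2}$ are equal to $\half S+o(1)$. Averaging the inequality
\begin{align*}
(\im Z)^2\ge2\im Z\im T-(\im T)^2
\end{align*}
now yields $\av{(\im Z)^2}\ge\half S+o(1)$.
\end{proof}

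\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{twisted} with $T=1$ shows that $\av{\re Z}=1+o(1)$. By \eqref{pythagoras} and Lemmas \ref{second} and \ref{imaginary},
\begin{align*}
\av{(\re Z)^2}\le\frac34+\frac1\theta-\half\log\frac54+o(1).
\end{align*}
As $\re Z$ vanishes whenever $L(\half,\chi)$ does, the Cauchy--Schwarz inequality gives
\begin{align*}
\av{\mathbf 1_{L(\half,\chi)\ne0}}\ge\frac{\av{\re Z}^2}{\av{(\re Z)^2}}\ge\Big(\frac34+\frac1\theta-\half\log\frac54\Big)^{-1}+o(1).
\end{align*}
There are $\frac{p-1}2+O(1)$ primitive characters of parity $\kappa$, so up to $o(1)$ the left side is the proportion of them with $L(\half,\chi)\neq0$. Both $\kappa\in\{0,1\}$ and $\theta<\half$ were arbitrary, and we obtain the constant $4/(11-2\log\frac54)$. Because $\log\frac54>\frac15$, it is greater than $\frac{20}{53}$, which is greater than $\frac38$.
\end{proof}

\end{document}
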